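\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{EP}{Extension Problem}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extension of delta-monotone mappings]{Extension of delta-monotone mappings\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kovalev and Onninen that the Gaussian extension of a delta-monotone mapping of $\R^n$, $n\ge2$, is delta-monotone and hyperbolically bi-Lipschitz. An integration by parts replaces the theory of quasiconformal mappings and doubling measures. After a rescaling, the constants do not depend on the dimension.
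\end{abstract}

\maketitle

\section{Introduction}

\begin{EP}
Realize a given self-mapping of $\R^n$ as the restriction of a self-mapping of $\R^{n+1}$ whose distortion is controlled in the same way.
\end{EP}

For quasiconformal mappings the solution came in stages: Beurling and Ahlfors~\cite{BA} treated the line, Ahlfors~\cite{Ah} the plane, Carleson~\cite{Ca} dimensions up to three, and Tukia and V\"ais\"al\"a~\cite{TV} the general case. Kovalev and Onninen~\cite{KO} found that one integral formula works in every dimension for the following class.

Let $0<\delta\le1$. A mapping $f\colon\R^n\to\R^n$ is \emph{$\delta$-monotone} if
\begin{equation}\label{demon}
\inn{f(x)-f(z),x-z}\ge\delta\abs{f(x)-f(z)}\abs{x-z}\qquad\text{for all }x,z\in\R^n.
\end{equation}
With $\phi(y)=(2\pi)^{-n/2}e^{-\abs{y}^2/2}$, the extension of $f$ is
\begin{equation}\label{defF}
F(x,t)=\int_{\R^n}\bigl(f(x+ty),\,\inn{f(x+ty),y}\bigr)\,\phi(y)\,dy,
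\qquad x\in\R^n,\ t\in\R.
\end{equation}
It satisfies $F(x,0)=(f(x),0)$. In~\cite{KO} the formula is used for $t\ge0$ and $F$ is continued by reflection; the substitution $y\mapsto-y$ shows that this gives the same mapping. We equip $\HH^{n+1}=\R^n\times(0,\infty)$ with the hyperbolic metric $t^{-1}\sqrt{\abs{dx}^2+dt^2}$, and we put
\[\gamma=\delta^3/8\]
throughout the paper. Here is the main theorem of~\cite{KO}, with explicit constants added.

\begin{theorem}\label{Thm}
Suppose that $n\ge2$ and that $f\colon\R^n\to\R^n$ is $\delta$-monotone and nonconstant. Then the integral~\eqref{defF} converges, and $F$ is $\delta_1$-monotone on $\R^{n+1}$ with $\delta_1=\gamma^6/(36\sqrt n)$. Moreover, $F$ maps $\HH^{n+1}$ onto itself and is $L$-bi-Lipschitz in the hyperbolic metric, with $L=12n/\gamma^5$.
\end{theorem}

A constant $f$ has a constant extension, so nothing is lost by excluding it.

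The proof in~\cite{KO} expresses $DF$ as a Gaussian average involving $Df$, and so reduces the problem to moment bounds for the weight $\norm{Df}$. We keep this reduction. In~\cite{KO} the moment bounds come from a chain of results. Delta-monotone mappings are quasisymmetric~\cite{Ko}, hence quasiconformal and in a Sobolev class. Averages of $\norm{Df}$ are comparable to ratios of diameters~\cite{KMW}, so $\norm{Df}$ is doubling. The Gaussian moments of a doubling measure are then estimated on dyadic annuli. The hyperbolic statement requires a further appeal to quasisymmetry, this time for $F$.

We replace this chain by the identity~\eqref{key}, an integration by parts along an infinitesimal rotation. The identity gives both the upper and the lower moment bound, and the hyperbolic estimate follows by taking a trace. No result from the papers above is used in the proof. The argument also keeps track of the dimension, and yields a refinement that we have not found in the literature.

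\begin{corollary}\label{free}
Let $f$ be as in Theorem~\ref{Thm} and let $S(x,t)=(x,t/\sqrt n)$. Then $G=S\circ F\circ S$ is a $(\gamma^6/36)$-monotone extension of $f$, and it is a hyperbolically $(12/\gamma^5)$-bi-Lipschitz mapping of $\HH^{n+1}$ onto itself.
\end{corollary}

\section{Preliminaries}

Coordinates are written as superscripts, $e_1,\dots,e_n$ is the standard basis, and $\norm{\cdot}$ is the operator norm. All integrals with no indicated domain are over $\R^n$.

The facts in this section are known: they are weak forms of Kovalev's quasisymmetry theorem~\cite{Ko} and of the matrix estimate in~\cite{AIM} and~\cite[\S2]{KO}. We derive what we need from one inequality.

\begin{lemma}\label{three}
If $f$ is $\delta$-monotone and $\abs{x-c}\le\delta\abs{h}/2$, then
\[\abs{f(x)}\le\frac4\delta\max_\pm\abs{f(c\pm h)}.\]
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Let $m$ be the maximum and $u_\pm=x-(c\pm h)$. By~\eqref{demon},
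\[\delta\,(\abs{f(x)}-m)\abs{u_\pm}\le\inn{f(x),u_\pm}+m\abs{u_\pm}.\]
Add these two inequalities and divide by $\abs{u_+}+\abs{u_-}$. Since
\[\abs{u_++u_-}\le\delta\abs{h}\le\tfrac\delta2(\abs{u_+}+\abs{u_-}),\]
we get $\delta(\abs{f(x)}-m)\le\frac\delta2\abs{f(x)}+m$. The lemma follows because $\delta\le 1$.
\end{proof}

\begin{lemma}\label{basic}
Let $n\ge2$ and let $f\colon\R^n\to\R^n$ be $\delta$-monotone.
\begin{enumerate}[\upshape(i)]
\item If $A$ is the derivative of $f$ at some point, then
\begin{equation}\label{matrix}
\inn{Av,v}\ge\gamma\norm{A}\abs{v}^2\qquad\text{for all }v\in\R^n.
\end{equation}
\item The mapping $f$ is continuous and has at most polynomial growth.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear mapping $A$ is a limit of difference quotients of $f$, so it is $\delta$-monotone. For $\abs{v}=1$, Lemma~\ref{three} with $c=0$ and $h=v$ gives $\frac\delta2\norm{A}\le\frac4\delta\abs{Av}$. Hence $\inn{Av,v}\ge\delta\abs{Av}\ge\gamma\norm{A}$.

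(ii) Let $M(r)=\sup_{\abs{x}\le r}\abs{f(x)}$ and $\lambda=\sqrt{1+\delta^2/4}$. Given $x$, put $c=x/\lambda^2$ and choose $h\perp x$ with $\abs{h}=\delta\abs{c}/2$. Then $\abs{x-c}=\delta\abs{h}/2$ and $\abs{c\pm h}=\abs{x}/\lambda$, so Lemma~\ref{three} gives $M(\lambda r)\le\frac4\delta M(r)$. The same lemma gives $M(\delta\abs{h}/2)\le\frac4\delta\max\abs{f(\pm h)}$ for every $h$. Iterating, and translating the origin to an arbitrary point $c$, we obtain
\begin{equation}\label{growth}
\abs{f(x)}\le C\Bigl(1+\frac{\abs{x-c}}{\abs{h}}\Bigr)^p\max_\pm\abs{f(c\pm h)}
\qquad(x,c\in\R^n,\ h\ne0),
\end{equation}
where $C$ and $p>0$ depend only on $\delta$. This is the growth bound.

It suffices to check continuity at $0$. Apply~\eqref{growth} to $f-f(\tau e_1)$ with $c=2\tau e_1$ and $h=\tau e_1$, where $\tau>0$. For $\abs{x}\le\tau$ we get
\[\abs{f(x)-f(\tau e_1)}\le4^pC\abs{f(3\tau e_1)-f(\tau e_1)}
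\le\frac{4^pC}{\delta}\bigl(f^1(3\tau e_1)-f^1(\tau e_1)\bigr).\]
The right side tends to $0$ as $\tau\downarrow0$, because the nondecreasing function $\tau\mapsto f^1(\tau e_1)$ has a finite right-hand limit at $0$.
\end{proof}

\section{Delta-monotone mappings and Gaussian moments}

Call $f$ \emph{regular} if it is smooth and each of its derivatives has at most polynomial growth. For such $f$ and a point $(x,t)\in\R^{n+1}$, set
\begin{equation}\label{notation}
A(y)=Df(x+ty),\qquad d\mu=\norm{A(y)}\phi(y)\,dy,\qquad\alpha=\mu(\R^n).
\end{equation}
For $w=(v,s)\in\R^n\times\R$ let $\abs{w}_*^2=\abs{v}^2+ns^2$.

\begin{lemma}\label{moments}
If $n\ge2$ and $f$ is regular and $\delta$-monotone, then for every $w=(v,s)$
\begin{equation}\label{mom}
\frac{\gamma^4}{12}\,\alpha\abs{w}_*^2\le\int\abs{v+sy}^2\,d\mu\le\frac3\gamma\,\alpha\abs{w}_*^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Fix an index $k$ and an affine function $\ell(y)=a+sy^k$. Choose $j\ne k$ and consider the rotation field
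\[\zeta(y)=y^ke_j-y^je_k.\]
We have $y^i\phi=-\partial_i\phi$, and $\partial_k(Ae_j)=\partial_j(Ae_k)$ by the equality of mixed derivatives of $f$. Integration by parts therefore gives
\begin{equation}\label{key}
\int\ell\,A\zeta\,\phi\,dy
=\int\bigl(\partial_k(\ell Ae_j)-\partial_j(\ell Ae_k)\bigr)\phi\,dy
=s\int Ae_j\,\phi\,dy.
\end{equation}

In particular $\int y^kA\zeta\,\phi\,dy=\int Ae_j\,\phi\,dy$. Exchanging $j$ and $k$, we also have $\int y^jA\zeta\,\phi\,dy=-\int Ae_k\,\phi\,dy$. Together with~\eqref{matrix}, these yield
\[\gamma\int\abs{\zeta}^2\,d\mu\le\int\inn{A\zeta,\zeta}\,\phi\,dy
=\int\bigl(\inn{Ae_j,e_j}+\inn{Ae_k,e_k}\bigr)\phi\,dy\le2\alpha.\]
Thus
\begin{equation}\label{upper}
\int(y^k)^2\,d\mu\le\int\abs{\zeta}^2\,d\mu\le\frac{2\alpha}\gamma.
\end{equation}

Let $I=\int\ell^2\,d\mu$. Take the $j$th component of~\eqref{key} and use~\eqref{matrix}, the Cauchy--Schwarz inequality and~\eqref{upper}:
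\[\gamma\alpha\abs{s}\le\abs{s}\int\inn{Ae_j,e_j}\,\phi\,dy
\le\int\abs{\ell}\abs{\zeta}\,d\mu\le\sqrt{2\alpha I/\gamma}.\]
So $\alpha s^2\le2\gamma^{-3}I$. Since $a=\ell-sy^k$, it follows from~\eqref{upper} that
\[\alpha a^2\le2I+4\gamma^{-1}\alpha s^2\le10\gamma^{-4}I.\]
In the other direction, $\ell^2\le(a^2+s^2)(1+(y^k)^2)$, and~\eqref{upper} applies again. Altogether,
\[\frac{\gamma^4}{12}\,\alpha(a^2+s^2)\le I\le\frac3\gamma\,\alpha(a^2+s^2).\]
Now take $a=v^k$ and sum over $k$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{Thm}]
The integral~\eqref{defF} converges by Lemma~\ref{basic}.

\smallskip
\emph{Step 1: regular mappings.} If $f$ is regular, then $F$ is smooth on all of $\R^{n+1}$. Fix $(x,t)$ and use the notation~\eqref{notation}. For $w=(v,s)$ and $w'=(v',s')$, differentiation under the integral sign gives
\[\inn{DF\,w,w'}=\int\inn{A(y)(v+sy),\,v'+s'y}\,\phi(y)\,dy.\]
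By~\eqref{matrix}, the Cauchy--Schwarz inequality and Lemma~\ref{moments},
\begin{equation}\label{DF}
\inn{DF\,w,w}\ge\frac{\gamma^5}{12}\,\alpha\abs{w}_*^2,\qquad
\abs{\inn{DF\,w,w'}}\le\frac3\gamma\,\alpha\abs{w}_*\abs{w'}_*.
\end{equation}
Since $\abs{\cdot}\le\abs{\cdot}_*\le\sqrt n\,\abs{\cdot}$, we have $\abs{DF\,w}\le3\gamma^{-1}\sqrt n\,\alpha\abs{w}_*$, and hence
\[\inn{DF\,w,w}\ge\delta_1\abs{DF\,w}\abs{w}.\]
Take $w=P-Q$ and integrate along the segment from $Q$ to $P$. The result is
\begin{equation}\label{goal1}
\inn{F(P)-F(Q),P-Q}\ge\delta_1\abs{F(P)-F(Q)}\abs{P-Q},\qquad P,Q\in\R^{n+1}.
\end{equation}

Next let $t>0$. Integration by parts in~\eqref{defF} gives $F^{n+1}(x,t)=t\int\tr A\,\phi\,dy$, so by~\eqref{matrix}
\begin{equation}\label{trace}
n\gamma\alpha\le F^{n+1}(x,t)/t\le n\alpha.
\end{equation}
From~\eqref{DF} and~\eqref{trace} we conclude that in $\HH^{n+1}$
\begin{equation}\label{goal2}
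\inn{DF\,w,w}\ge\frac1L\,\frac{F^{n+1}}t\,\abs{w}^2,\qquad\norm{DF}\le L\,\frac{F^{n+1}}t.
\end{equation}

\smallskip
\emph{Step 2: approximation.} For general $f$ and $0<\varepsilon\le1$, let
\[f_\varepsilon(x)=\int f(x+\varepsilon y)\phi(y)\,dy.\]
Averaging~\eqref{demon} and using the triangle inequality shows that $f_\varepsilon$ is $\delta$-monotone. By Lemma~\ref{basic}(ii), the mappings $f_\varepsilon$ are regular, obey a common polynomial bound, and converge to $f$ pointwise as $\varepsilon\to0$. Their extensions $F_\varepsilon$ converge to $F$ at every point of $\R^{n+1}$, by dominated convergence. For $t>0$, the substitution $z=x+ty$ in~\eqref{defF} moves the dependence on $(x,t)$ to a smooth, rapidly decreasing kernel. So $F$ is smooth in $\HH^{n+1}$ and $DF_\varepsilon\to DF$ there. Thus~\eqref{goal1} and~\eqref{goal2} hold for $F$. The first of these is the $\delta_1$-monotonicity.

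\smallskip
\emph{Step 3: the hyperbolic metric.} Since $f$ is continuous and nonconstant, for $t>0$ we have
\[F^{n+1}(x,t)=\int\inn{f(x+ty)-f(x),y}\,\phi\,dy
\ge\delta\int\abs{f(x+ty)-f(x)}\abs{y}\,\phi\,dy>0.\]
By~\eqref{goal2}, $DF$ is positive definite on the convex set $\HH^{n+1}$. Hence $F$ is a diffeomorphism of $\HH^{n+1}$ onto an open set $U\subset\HH^{n+1}$. Again by~\eqref{goal2}, both $F$ and $F^{-1}$ increase hyperbolic lengths of curves by a factor of at most $L$.

It remains to see that $U=\HH^{n+1}$. If not, some half-open segment in $U$ ends at a point $Q\in\HH^{n+1}\setminus U$. Its preimage has finite hyperbolic length, so by completeness it ends at a point $P\in\HH^{n+1}$. Then $F(P)=Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
Clearly $G(x,0)=(f(x),0)$. Also $\inn{DG\,w,w'}=\inn{DF\,Sw,Sw'}$ and $\abs{Sw}_*=\abs{w}$. For regular $f$, the estimates~\eqref{DF} and~\eqref{trace} at the point $S(x,t)$ therefore read
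\[\inn{DG\,w,w}\ge\frac{\gamma^5}{12}\,\alpha\abs{w}^2,\qquad
\norm{DG}\le\frac{3\alpha}\gamma,\qquad
\gamma\alpha\le\frac{G^{n+1}}t\le\alpha,\]
the last one for $t>0$. These give~\eqref{goal1} and~\eqref{goal2} for $G$, with $\gamma^6/36$ in place of $\delta_1$ and $12/\gamma^5$ in place of $L$. Steps 2 and 3 apply unchanged.
\end{proof}

\section{Concluding remarks}

Both constants in Theorem~\ref{Thm} have the correct order in $n$. Indeed, the identity mapping has the extension $F(x,t)=(x,nt)$. Testing~\eqref{goal1} with $P-Q=(\sqrt n\,e_1,1)$ forces $\delta_1\le2\sqrt n/(n+1)$, and horizontal vectors force $L\ge n$. The rescaling in Corollary~\ref{free} is thus needed for dimension-free bounds. We have not tried to optimize the powers of $\delta$.

The two uses of~\eqref{key} have a simple interpretation. The first says that $\mu$ cannot spread far from the origin. The second says that it cannot concentrate near a hyperplane $y^k=\text{const}$; this step follows the familiar pattern of the proofs of the uncertainty principle and the Cram\'er--Rao inequality.

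The hypothesis $n\ge2$ enters through the choice of a perpendicular direction, in Lemmas~\ref{basic} and~\ref{moments}. It cannot be dropped, since on the line even a step function can be $1$-monotone. The companion result for increasing \emph{quasisymmetric} functions on $\R$, found in~\cite{Ko,KO} and going back to Fefferman, Kenig and Pipher~\cite{FKP}, has a different hypothesis and is not reproved here.

\end{document}
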